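\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gar}{\mathbb{G}_{a(r)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Logarithms and infinitesimal one-parameter subgroups]
{On Logarithms and Infinitesimal One-Parameter Subgroups of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the unipotent radical of a parabolic subgroup of a reductive group
$G$ in good characteristic $p$, and suppose that $U$ has nilpotence class less
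than $p$. Sobaje proved that every homomorphism $\Gar\to U$ extends canonically
to $\Ga$. We give a short proof by taking logarithms in the algebra dual to the
functions of degree less than $p$ on $U$. The logarithm of a homomorphism is an
additive polynomial, and the extension is the exponential of the same
polynomial. We also recover the extension to $G$-orbits, and the description of
the homomorphisms $\Gar\to G$ by commuting nilpotent elements when $p$ is at
least the Coxeter number and is not a torsion prime.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and
$G$ is a connected reductive $k$-group for which $p$ is good. We write $P$ for a
parabolic subgroup, $U$ for its unipotent radical, and $\fg,\fu$ for the Lie
algebras of $G,U$. Unadorned, $\Hom$ refers to homomorphisms of group schemes
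over $k$. For $r\ge1$, let $\Gar=\operatorname{Spec}k[t]/(t^{p^r})$ be the $r$-th
Frobenius kernel of $\Ga$. The elements of $\Hom(\Gar,G)$ are called
\textit{infinitesimal one-parameter subgroups}. A.~Suslin, E.~Friedlander and
C.~Bendel \cite{SFB1,SFB2} showed that they form an affine variety homeomorphic
to the cohomological variety of the Frobenius kernel $G_{(r)}$, and described
them for classical groups by commuting $p$-nilpotent matrices.

When $U$ has nilpotence class less than $p$, J.-P.~Serre \cite[\S2]{Ser} and
G.~Seitz \cite[\S5]{Sei} obtained an exponential isomorphism $\fu\to U$ by
reducing the characteristic zero exponential modulo $p$. Seitz used it to
classify the homomorphisms $\Ga\to U$, and G.~McNinch \cite[\S9]{M} used it to
construct infinitesimal one-parameter subgroups. P.~Sobaje \cite{So1} showed
that this construction gives all of those in $U$, by means of the following
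extension theorem. Our main purpose is to give it a simpler proof.

\begin{thm}[Sobaje]\label{first}
Suppose that $U$ has nilpotence class less than $p$. For every $r\ge1$ there is
a canonical map
\[
\exp^r_U:\Hom(\Gar,U)\longrightarrow\Hom(\Ga,U)
\]
with the following properties, for all $\varphi,\psi\in\Hom(\Gar,U)$.
\begin{enumerate}
\item The restriction of $\exp^r_U(\varphi)$ to $\Gar$ is $\varphi$.
\item $\exp^r_U(\sigma\circ\varphi)=\sigma\circ\exp^r_U(\varphi)$ for every
automorphism $\sigma$ of the algebraic group $P$.
\item $\varphi$ and $\psi$ commute if and only if $\exp^r_U(\varphi)$ and
$\exp^r_U(\psi)$ commute.
\end{enumerate}
\end{thm}

Here two homomorphisms \textit{commute} if their images on $A$-points commute
elementwise for every commutative $k$-algebra $A$. Our proof also leads to the
other two theorems of \cite{So1}. The first of them concerns conjugation by $G$.

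\begin{thm}[Sobaje]\label{second}
Under the same hypothesis, the rule
$\exp^r(g\cdot\varphi)=g\cdot\exp^r_U(\varphi)$, for $g\in G(k)$ and
$\varphi\in\Hom(\Gar,U)$, gives a well-defined map
\[
\exp^r:G\cdot\Hom(\Gar,U)\longrightarrow\Hom(\Ga,G).
\]
\end{thm}

For a closed subvariety $Y\subseteq\fg$, let $C_r(Y)$ be the variety of
$r$-tuples of pairwise commuting elements of $Y$. Let $\cN$ be the nilpotent
cone of $\fg$, and $h$ the largest Coxeter number of a component of the root
system.

\begin{thm}[Sobaje]\label{third}
Suppose that $p\ge h$ and that $p$ does not divide the order of the fundamental
group $\pi_1$ of $[G,G]$. Then
\[
(x_0,\dots,x_{r-1})\longmapsto
\bigl(t\mapsto\exp(tx_0)\exp(t^px_1)\cdots\exp(t^{p^{r-1}}x_{r-1})\bigr)
\]
is a $G$-equivariant homeomorphism from $C_r(\cN)$ onto $\Hom(\Gar,G)$.
\end{thm}

The condition on $\pi_1$ is automatic for $p>h$. In \cite{So1} it is phrased as
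the absence of a simple factor $PSL_p$, and is used to ensure that $p$ is not a
torsion prime. The two phrasings agree when $[G,G]$ is a direct product of
simple groups. In general the one above is needed: Remark~\ref{sharp} shows that
without it the conclusion fails for every $r\ge2$.

\medskip
The proof of Theorem~\ref{first} in \cite{So1} bounds the degrees of the
coordinates of $\varphi$ by an induction on root heights, lifts them to $k[t]$,
and verifies the Hopf algebra identities for the lift. The description by tuples
is then deduced from the results of Seitz and McNinch. A later argument of
Sobaje \cite{So2} constructs the tuple by an induction in the distribution
algebra. It extends the bijection of Theorem~\ref{third} to all pretty good
primes, a range which we do not treat, but it takes the Serre--Seitz exponential
as input. One can also argue from that exponential and the Campbell--Hausdorff
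formula (compare \cite[Example 3.3]{F}).

We need none of these steps. Instead we place $U$ and $\fu$ in one associative
algebra whose augmentation ideal has $p$-th power zero. Each is cut out there by
one equation, and the truncated exponential series turns one equation into the
other. Theorem~\ref{first} and the description by tuples then follow together,
by comparing coefficients.

The ingredients have earlier sources. The space $k[U]_{<p}$ to which our algebra
is dual, and its invariance under automorphisms of $P$, appear in \cite{So1}.
The exchange of primitive and grouplike elements by the exponential is classical
in characteristic zero (see \cite[Appendix A]{Q}), and truncation below degree
$p$ is the principle behind the Lazard correspondence \cite{L}. Our contribution
is to combine these into a direct proof.

Section 2 proves Theorem~\ref{first}, assuming only the standard structure of
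parabolic subgroups. Theorem~\ref{second} is proved in Section 3, and
Theorem~\ref{third} in Section 4.

\section{Logarithms for Parabolic Subgroups}

Choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$, and let
$\Phi$ be the root system. Let $\ell:\mathbb{Z}\Phi\to\mathbb{Z}$ be the linear
function equal to $1$ on the simple roots occurring in $\fu$ and to $0$ on the
other simple roots. We use three standard facts.
\begin{enumerate}
\item[(a)] As a $T$-variety, $U$ is the product of the root subgroups $U_\alpha$
with $\ell(\alpha)>0$ \cite[8.2, 8.4]{Sp}.
\item[(b)] There is a cocharacter $\lambda$ of $T$ whose pairing with roots is a
positive multiple of $\ell$, and $P=C_G(\lambda)U$ \cite[8.4]{Sp}.
\item[(c)] Since $p$ is good, the nilpotence class of $U$ is the maximum of
$\ell$ on $\Phi$ (see the paragraph before \cite[Proposition 3.5]{Sei}).
\end{enumerate}

Assume that this class is less than $p$. Then $k[U]$ is a polynomial ring on
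root coordinates $Y_\alpha$, which we grade by
\[
\deg Y_\alpha=\ell(\alpha)\in\{1,\dots,p-1\}.
\]
Up to scaling this is the grading by weights of $\lambda$, so comultiplication
respects it. Hence the span $V=k[U]_{<p}$ of the monomials of degree less than
$p$ is a subcoalgebra. It contains all the $Y_\alpha$.

\begin{lemma}\label{intrinsic}
The subspace $V\subseteq k[U]$ depends only on the algebraic group $P$.
\end{lemma}

\begin{proof}
The grading is determined by $(P,B,T)$, because the positive roots are the
nonzero weights of $T$ on $\operatorname{Lie}B$. Conjugation by $C_G(\lambda)$
preserves the grading. Conjugation by $U$ preserves $V$, since a subcoalgebra is
stable under left and right translations. So $V$ is stable under $P(k)$, which
is transitive on the pairs $(B,T)$.
\end{proof}

For a commutative $k$-algebra $A$, let $R_A$ be the $A$-algebra of $k$-linear
maps $V\to A$ under convolution. Its identity is the counit $\epsilon$. Let
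$\fm_A$ be the ideal of maps vanishing on the constants. A product of $n$
elements of $\fm_A$ vanishes in degrees less than $n$, so $\fm_A^p=0$. Therefore
\[
\exp x=\sum_{n=0}^{p-1}\frac{x^n}{n!},\qquad
\log g=-\sum_{n=1}^{p-1}\frac{(1-g)^n}{n}
\]
are inverse bijections between $\fm_A$ and $1+\fm_A$, and
\begin{equation}\label{add}
\exp(x+y)=\exp x\,\exp y\qquad\text{if } xy=yx.
\end{equation}
Indeed, these are the usual power series identities taken modulo terms of degree
$\ge p$, and their coefficients lie in $\mathbb{Z}[1/(p-1)!]$. As $x$ and
$\exp x$ are polynomials in one another,
\begin{equation}\label{comm}
x\text{ and }y\text{ commute}\iff\exp x\text{ and }\exp y\text{ commute}.
\end{equation}

The group $U(A)$ consists of the algebra maps $k[U]\to A$, multiplied by
convolution. The Lie algebra $\fu_A=\fu\otimes A$ consists of the
$\epsilon$-derivations $k[U]\to A$, with the convolution commutator as bracket.
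Since $V$ generates $k[U]$, restriction to $V$ makes $U(A)$ a subgroup of
$1+\fm_A$ and $\fu_A$ a Lie subalgebra of $\fm_A$.

\begin{prop}\label{key}
The map $\exp$ restricts to a bijection $\fu_A\to U(A)$.
\end{prop}

\begin{proof}
Form $R'_A$ and $\fm'_A$ in the same way from the part of $k[U]\otimes k[U]$ of
total degree less than $p$. Again $(\fm'_A)^p=0$. The diagonal and the two
inclusions $U\to U\times U$ are group homomorphisms respecting the gradings, so
they induce $A$-algebra maps $\delta,\iota_1,\iota_2:R_A\to R'_A$ which send
$\fm_A$ into $\fm'_A$. For homogeneous $f,f'$ with $\deg f+\deg f'<p$ we have
\[
(\delta x)(f\otimes f')=x(ff'),
\]
\[
(\iota_1x\cdot\iota_2y)(f\otimes f')=x(f)\,y(f')
=(\iota_2y\cdot\iota_1x)(f\otimes f').
\]
It follows that, for $g\in1+\fm_A$ and $x\in\fm_A$,
\[
g\in U(A)\iff\delta g=\iota_1g\cdot\iota_2g,\qquad\quad
x\in\fu_A\iff\delta x=\iota_1x+\iota_2x.
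\]
To see this, note that the equations express multiplicativity and the Leibniz
rule in degrees less than $p$, so they are necessary. Conversely, if $g$
satisfies its equation, then the algebra map $Y_\alpha\mapsto g(Y_\alpha)$
agrees with $g$ on every monomial in $V$. The same holds for $x$ and the
$\epsilon$-derivation $Y_\alpha\mapsto x(Y_\alpha)$.

Now take $g=\exp x$. Then $\delta g=\exp(\delta x)$, and
$\iota_1g\cdot\iota_2g=\exp(\iota_1x+\iota_2x)$ by \eqref{add}. Since $\exp$ is
injective on $\fm'_A$, the two equations are equivalent.
\end{proof}

These bijections are natural in $A$, so they define an isomorphism of varieties
$\exp_U:\fu\to U$, with inverse $\log_U$. By Lemma~\ref{intrinsic} the
construction depends only on $P$. Thus if $\sigma:P\to P'$ is an isomorphism
onto a parabolic subgroup with unipotent radical $U'$, then
\begin{equation}\label{natural}
\sigma\circ\exp_U=\exp_{U'}\circ\,d\sigma.
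\end{equation}

\begin{prop}\label{tuples}
There is an isomorphism of varieties $C_r(\fu)\to\Hom(\Gar,U)$ which sends
$(x_0,\dots,x_{r-1})$ to
\begin{equation}\label{formula}
t\longmapsto\exp\bigl(tx_0+t^px_1+\dots+t^{p^{r-1}}x_{r-1}\bigr).
\end{equation}
The same formula defines a homomorphism $\Ga\to U$.
\end{prop}

\begin{proof}
For a commuting tuple, \eqref{formula} is a homomorphism on $\Ga$, and hence on
$\Gar$, by \eqref{add}. Conversely, regard $\varphi\in\Hom(\Gar,U)$ as a point
$\varphi(t)$ of $U$ over $k[t]/(t^{p^r})$, and put
\[
X(t)=\log\varphi(t)=\sum_{0\le n<p^r}t^nz_n,\qquad z_n\in\fu.
\]
Over $k[s,t]/(s^{p^r},t^{p^r})$ we have
$\varphi(s)\varphi(t)=\varphi(s+t)=\varphi(t)\varphi(s)$. By \eqref{comm} and
\eqref{add},
\[
[X(s),X(t)]=0\qquad\text{and}\qquad X(s+t)=X(s)+X(t).
\]
The second identity forces $z_n=0$ unless $(s+t)^n=s^n+t^n$, that is, unless $n$
is a power of $p$. With $x_i=z_{p^i}$, the first identity reads
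$\sum s^{p^i}t^{p^j}[x_i,x_j]=0$, so the $x_i$ commute. Thus $\varphi$ comes
from a unique tuple. Both this bijection and its inverse are polynomial in the
coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
If $\varphi$ has tuple $(x_i)$, let $\exp^r_U(\varphi)$ be the homomorphism
$\Ga\to U$ given by \eqref{formula}. No choice is involved, and (1) is
immediate. By \eqref{natural}, composing \eqref{formula} with $\sigma$ replaces
each $x_i$ by $d\sigma(x_i)$, on $\Gar$ and on $\Ga$ alike. This gives (2).

For (3), let $\psi$ have tuple $(y_j)$. Commutation may be tested on the
universal pair of points $(s,t)$. By \eqref{comm}, each side of (3) is
equivalent to
\[
\sum_{0\le i,j<r}s^{p^i}t^{p^j}[x_i,y_j]=0,
\]
read over $k[s,t]/(s^{p^r},t^{p^r})$ for one side and over $k[s,t]$ for the
other. Over either ring this says that $[x_i,y_j]=0$ for all $i,j$.
\end{proof}

\begin{remark}\label{same}
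These are the maps already in the literature. The value of $Y_\alpha$ on
\eqref{formula} has degree at most $(p-1)p^{r-1}$ in $t$. So
$\exp^r_U(\varphi)$ is the lift of $\varphi$ whose coordinates have degree less
than $p^r$, which is the definition in \cite{So1}. Also, $\exp_U$ is
$P$-equivariant, its tangent map is the identity, and it carries the
Campbell--Hausdorff product to the product of $U$ because $\fm_A^p=0$. These
properties characterize the Serre--Seitz exponential
\cite[Proposition 5.3]{Sei}.
\end{remark}

\section{Passage to $G$-orbits}

The logarithm of $g$ is a fixed linear combination of powers of $g$, and powers
can be computed in $G$. This lets us compare different parabolic subgroups.

\begin{lemma}\label{agree}
Let $P,P'$ be parabolic subgroups whose unipotent radicals $U,U'$ have class
less than $p$. Then $\log_U=\log_{U'}$ on $U(A)\cap U'(A)$ for every $A$, and
$\exp_U=\exp_{U'}$ on $\fu\cap\fu'$.
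\end{lemma}

\begin{proof}
By the Bruhat decomposition, $P$ and $P'$ contain a common maximal torus $T$.
Let $I$ be the augmentation ideal of $k[G]$. Choose $f_1,\dots,f_m\in I$ which
are weight vectors for conjugation by $T$ and give a basis of $I/I^2=\fg^*$.
Their weights lie in $\Phi\cup\{0\}$, where $|\ell|<p$, so $f_j|_U\in V$.
Expand the polynomial $\log g$ as $\sum_{n=0}^{p-1}c_ng^n$ with
$c_n\in\mathbb{F}_p$. For $g\in U(A)$, the coordinates of
$\log_Ug\in\fg\otimes A$ are then
\[
(\log_Ug)(f_j)=\sum_{n=0}^{p-1}c_nf_j(g^n).
\]
The same formula holds for $U'$, which proves the first claim.

Hence $\log_U$ maps the variety $U\cap U'$ isomorphically onto a closed
subvariety of the vector space $\fu\cap\fu'$. This subvariety is the whole
space by dimension, since $U\cap U'$ contains $U_\alpha$ for every root $\alpha$
of $\fu\cap\fu'$. Taking inverses gives the second claim.
\end{proof}

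\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that $\varphi:\Gar\to G$ factors through both $U$ and $U'$. By
Lemma~\ref{agree} its two logarithms coincide. So its two tuples coincide and
lie in $\fu\cap\fu'$, and the lemma gives
$\exp^r_U(\varphi)=\exp^r_{U'}(\varphi)$. The maps $\exp^r_{U'}$, for $U'$
conjugate to $U$, therefore glue to one map on $G\cdot\Hom(\Gar,U)$. It is
$G(k)$-equivariant by \eqref{natural}.
\end{proof}

\section{Infinitesimal One-Parameter Subgroups of $G$}

Suppose now that $p\ge h$. The unipotent radical $U$ of a Borel subgroup $B$ has
class $h-1<p$, so the preceding sections apply to it. It remains to conjugate
tuples into $\fu$ and homomorphisms into $U$. This is provided by the following
case of a theorem of P.~Levy, G.~McNinch and D.~Testerman
\cite[Theorem 2.2]{LMT}, which is also used in \cite{So1}. So as not to leave
it as a black box, we prove it below.

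\begin{prop}\label{borel}
If $p\ge h$ and $p\nmid|\pi_1|$, then every finite unipotent subgroup scheme $E$
of $G$ lies in a conjugate of $U$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{third}]
The image of a homomorphism $\Gar\to G$ is a finite unipotent subgroup scheme.
A tuple in $C_r(\cN)$ generates an abelian restricted subalgebra with nilpotent
$p$-map, and this is the Lie algebra of a unipotent subgroup scheme of height
one. Proposition~\ref{borel} therefore gives
\begin{equation}\label{cover}
C_r(\cN)=G\cdot C_r(\fu),\qquad\Hom(\Gar,G)=G\cdot\Hom(\Gar,U).
\end{equation}
Consider the bijections of Proposition~\ref{tuples} for all conjugates of $U$.
By Lemma~\ref{agree} they agree on overlaps, and so do their inverses. They glue
to a bijection $\Theta:C_r(\cN)\to\Hom(\Gar,G)$, which is equivariant by
\eqref{natural} and has the stated form by \eqref{add}.

Identify $C_r(\fu)$ with $\Hom(\Gar,U)$, and let $q_1,q_2$ be the action maps
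from $G\times^BC_r(\fu)$ to the two varieties in \eqref{cover}. They are
surjective, and they are proper because $G/B$ is projective. So both are
topological quotient maps. Since $\Theta\circ q_1=q_2$, the bijection $\Theta$
is a homeomorphism.
\end{proof}

For Proposition~\ref{borel} we find a fixed point on $G/B$ by counting modulo
$p$. Fixed point theorems of this kind are proved in greater generality by
O.~Haution \cite{Ha}. For line bundles $L_i$ on a projective scheme $Z$ of
dimension at most $d$, we write $(L_1\cdots L_d\cdot Z)$ for the intersection
number \cite[VI.2]{K}. When $d=0$ it is the length of $Z$.

\begin{lemma}\label{fixed}
Let a finite unipotent group scheme $E$ act with no fixed $k$-point on a
projective scheme $Z$ of dimension at most $d$. If $L_1,\dots,L_d$ are globally
generated $E$-linearized line bundles, then $p$ divides
$(L_1\cdots L_d\cdot Z)$.
\end{lemma}

\begin{proof}
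By noetherian induction, assume that $Z\neq\emptyset$ and that the lemma holds,
for all $d$, on proper $E$-stable closed subschemes. If $d=0$ and $Z$ is a
single orbit $E/E_z$, its length is a power of $p$ greater than $1$, and we are
done. If $d=0$ and $Z$ is not an orbit, put $L=\cO_Z$ and let $M$ be the ideal
of an orbit. If $d>0$, put $L=L_d$ and $M=H^0(Z,L)$. In both cases $M$ is a
nonzero $E$-module, so it contains an invariant section $s\ne0$ of $L$.

Let $Z'$ be defined by the annihilator of $s$, and let $Z''\ne Z$ be the zero
scheme of $s$. Both are $E$-stable, and there is an exact sequence
\[
0\longrightarrow L^{-1}|_{Z'}\xrightarrow{\ s\ }\cO_Z
\longrightarrow\cO_{Z''}\longrightarrow0.
\]
If $Z'\ne Z$, the intersection number on $Z$ is the sum of those on $Z'$ and
$Z''$, and induction applies. If $Z'=Z$, then $s$ is not a zero divisor. This
forces $d>0$, since a proper ideal of an artinian ring consists of zero
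divisors. Then $Z''$ is an effective Cartier divisor of $L_d$, so
$(L_1\cdots L_d\cdot Z)=(L_1\cdots L_{d-1}\cdot Z'')$, and induction applies
again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{borel}]
We first find line bundles on $G/B$ whose intersection number is prime to $p$.
As $G/B$ is a product over the components of $\Phi$, we may assume for this step
that $\Phi$ is irreducible. In type $A$ the flag variety is a tower of
projective bundles, so some intersection number is $1$. In the other types $h$
is even and greater than $2$, so $p>h$. The order of the Weyl group $W$ is the
product of its degrees, which are at most $h$, so $p\nmid|W|$. The tangent
bundle of $G/B$ has a filtration with line bundles as quotients. Their
intersection number is its top Chern number, the Euler characteristic $|W|$.

The $G$-linearized line bundles defined by characters of $B$ form a subgroup of
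index $|\pi_1|$ in $\operatorname{Pic}(G/B)$. Raising our bundles to this power,
we may take them to be linearized. Twisting by a large power of the
anticanonical bundle writes each as a difference of globally generated
linearized bundles. By multilinearity, we may take them to be globally generated
as well. By Lemma~\ref{fixed}, $E$ fixes a point $gB$, so
$g^{-1}Eg\subseteq B$. A unipotent group scheme maps trivially to the torus
$B/U$, so $g^{-1}Eg\subseteq U$.
\end{proof}

\begin{remark}\label{sharp}
Keep $p\ge h$. For $r=1$ the condition on $\pi_1$ can be dropped: every
nilpotent element is conjugate into $\fu$ \cite[14.26]{Bo}, which gives
\eqref{cover}. For $r\ge2$ it is necessary, as we now show.

Suppose that $p$ divides $|\pi_1|$. The kernel of the simply connected cover of
$[G,G]$ then has nonzero Lie algebra. Since $p\ge h$, this consists of tuples of
scalar matrices $(a_i)$ in the factors $\mathfrak{sl}_p$. Choose such a tuple
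with, say, $a_1=1$. On $k[z]/(z^p)$ let $N$ be multiplication by $z$ and let
$D=d/dz$, so that $[D,N]=1$. The images $x,y\in\fg$ of $(N)_i$ and $(a_iD)_i$
are nilpotent and commute.

If $t\mapsto\exp(tx)\exp(t^py)$ were a homomorphism on $\Gar$, then $\exp(tx)$
and $\exp(s^py)$ would commute. Project to the first factor $PGL_p$ of the
adjoint group. There $\exp$ is the truncated matrix exponential, because the
entries of a unitriangular $p\times p$ matrix lie in $V$. Modulo $s^{2p}$,
\[
(1+s^pD)\exp(tN)(1-s^pD)=(1+s^pt)\exp(tN)+s^pt^pN^{p-1}.
\]
As $s^pt^p\ne0$, this is not a scalar multiple of $\exp(tN)$, a contradiction.
In particular $(SL_p\times SL_p)/\mu_p$, with $\mu_p$ embedded diagonally, must
be excluded, although both of its simple normal subgroups are $SL_p$.
\end{remark}

\end{document}
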